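# Superoperators vs. Trajectories under Local Dephasing: A Volume Law for Every Unraveling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lindblad equation can be integrated with matrix product states by evolving either the density matrix or an ensemble of pure-state trajectories. The cost of the second approach depends on the unraveling, and adaptive algorithms exploit this freedom. Bonnes and Läuchli found numerically that dephasing on one site of a hard-core boson chain makes quantum jump trajectories extensively entangled. We prove that no continuous-time unraveling avoids this. Starting from the half-filled ground state, for every positive dephasing rate and every such unraveling, adaptive or not, the half-chain entropy at time $t$ is at least of order $\min(t,L)$ with probability close to one. The bound persists at arbitrarily late times, although the density matrix tends to a separable state. We also prove that the superoperator approach requires an exponential bond dimension during the transient.

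## I. Introduction

Open quantum chains are commonly simulated with matrix product states (MPS) in one of two ways. The superoperator approach stores the density matrix as a matrix product operator [1]. The quantum trajectory approach samples pure states whose average is the density matrix [2]. Entanglement limits both, and which one is cheaper depends on the problem [3,4].

Bonnes and Läuchli [3] compared the two for a Bose-Hubbard chain with dephasing. For hard-core bosons dephased only on the central site, their data show an extensive steady-state entropy of the quantum jump trajectories. The operator entanglement instead passes through an extensive maximum and then falls to a logarithmic value. Later numerical work found linear entanglement growth for a noisy on-site potential [5], and Di Fresco *et al.* [6] studied the volume law of the jump trajectories in detail. For a localized particle loss, linear growth has been derived within quasiparticle pictures [7,8].

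These trajectory results concern particular unravelings. A master equation has infinitely many, and algorithms that optimize the choice can lower the entanglement considerably [9–12], in some models with an exponential saving. Local dephasing looks like a good candidate for such a saving, since its steady state is a mixture of product states. On the other hand, not every decomposition of a steady state can be realized by trajectories [13], and for two qubits restricted monitoring schemes can miss the entanglement of formation [14].

Here we show that the volume law of Refs. [3,6] cannot be optimized away. We prove a linear lower bound on the half-chain entropy that holds for all continuous-time unravelings, at every dephasing rate and at all sufficiently large times. To our knowledge, such a bound had not been proved even for the jump unraveling. We also prove an exponential lower bound on the transient cost of the superoperator approach.

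Section II introduces the model and the tools. The two bounds are proved in Sec. III and compared in Sec. IV, and Sec. V states their limits.

## II. Model and Methods

### A. Dephasing in the Hard-Core Chain

Consider an open chain of $L$ sites $x=-m_-,\dots,m_+$, with unit hopping and dephasing rate $\kappa>0$ on site $0$. After a Jordan-Wigner transformation,

$$
\partial_t\rho=\mathcal L\rho=-i[H,\rho]+\kappa\big(\hat n\rho\hat n-\tfrac12\{\hat n,\rho\}\big),\qquad
H=-\sum_x(c_x^\dagger c_{x+1}+\mathrm{h.c.}),\quad \hat n=c_0^\dagger c_0. \tag{1}
$$

We put $m=\min(m_-,m_+)$ and cut the chain into $A=\{x\le0\}$ and $B=\{x\ge1\}$. Bosonic and fermionic entanglement across this cut coincide. The *central geometry* of Ref. [3] has even $L$ and $m_+=m_-+1=L/2$. The initial state is always a Slater determinant of $N$ particles.

With $Z=1-2\hat n$, the dissipator equals $\frac\kappa4(Z\rho Z-\rho)$. Thus $e^{t\mathcal L}$ is an average of unitary evolutions interrupted by flips $Z$ at Poisson times of rate $\kappa/4$.

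On the one-particle space, $h$ is the hopping matrix, $e=|0\rangle$, $P=ee^\dagger$, and $Q$ projects onto $A$. We write $|\cdot|$ for vector norms, $\|\cdot\|$ for the Hilbert-Schmidt norm, and $\|\cdot\|_1,\|\cdot\|_\infty$ for the trace and operator norms. The correlation matrix $G_{xy}=\langle c_y^\dagger c_x\rangle$ evolves under the semigroup $\Lambda_t$ defined by

$$
\partial_tX=-i[h,X]-\tfrac\kappa2[P,[P,X]],\qquad \partial_t\|X\|^2=-\kappa\|[P,X]\|^2. \tag{2}
$$

As an average of unitary conjugations, $\Lambda_t$ is positive, unital, trace preserving and contractive in all three norms.

Let $U_t=e^{-iht}$, $W_t=e^{-iht-\kappa Pt/2}$, $w_t=W_te$ and $\nu_X(r)=\langle e|\Lambda_r(X)e\rangle$. Duhamel's formula gives

$$
\Lambda_tX=W_tXW_t^\dagger+K_t[\nu_X],\qquad K_t[\nu]=\kappa\int_0^t\nu(r)\,w_{t-r}w_{t-r}^\dagger\,dr. \tag{3}
$$

In particular $K_t[1]=1-W_tW_t^\dagger\le1$. Also $|\nu_X'|\le4\|X\|_\infty$, by Eq. (2).

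### B. Scattering off the Dephasing Site

The first term of Eq. (3) describes scattering off an imaginary potential, as in Ref. [15]. We need three facts about it.

*Light cone.* When a propagator is expanded in the hopping, the term of order $n$ has norm at most $(2t)^n/n!$, whatever flips or damping act on site $0$. For $t\le m/10$, a vector of fixed finite support therefore evolves in the chain as on $\mathbb Z$, up to an error exponentially small in $m$. The same holds for $\Lambda_tP$. For $r\le t$, the part of $w_r$ beyond $|x|=10t$ is exponentially small in $t$.

On $\mathbb Z$, both $U_te$ and $w_t$ are even under $x\to-x$. Duhamel's formula then gives, in the chain,

$$
W_ty=U_ty+o(1),\qquad W_t^\dagger y=U_{-t}y+o(1)\qquad(m\to\infty), \tag{4}
$$

uniformly for $t\le m/10$ and bounded odd vectors $y$ supported in $[-m,m]$.

*Outgoing wave.* On $\mathbb Z$, momentum $k$ has energy $E_k=-2\cos k$ and velocity $v_k=2\sin k$. The amplitude $a(t)=\langle e|w_t\rangle$ has Laplace transform

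$$
\frac1{\sqrt{z^2+4}+\kappa/2}=\frac1{z+\kappa/2}\,\frac1{1+F(z)},\qquad F(z)=\frac{\sqrt{z^2+4}-z}{z+\kappa/2}.
$$

Here $F$ is the transform of an integrable function, the convolution of $2J_1(2t)/t$ with $e^{-\kappa t/2}$, where $J_1$ is the Bessel function. Moreover $1+F\neq0$ for $\mathrm{Re}\,z\ge0$. Under these two conditions the Paley-Wiener theorem [16] states that $(1+F)^{-1}-1$ is also the transform of an integrable function. Hence $a\in L^1(0,\infty)$, and in norm

$$
U_{-t}w_t=e-\frac\kappa2\int_0^ta(r)U_{-r}e\,dr\ \longrightarrow\ \psi,\qquad \hat\psi(k)=\frac{|v_k|}{|v_k|+\kappa/2}. \tag{5}
$$

By non-stationary phase, $U_{-t}QU_t$ converges strongly to the projector onto $v_k<0$. Write $\psi=\psi_A+\psi_B$ for the parts with $v_k<0$ and $v_k>0$. They have equal norms.

Two odd vectors will be important:

$$
\zeta=\psi_B-\psi_A,\qquad g=|2\rangle-|{-2}\rangle .
$$

We have $\hat\zeta=v_k/(|v_k|+\kappa/2)$ and $\hat g=-2i\sin2k$. The substitution $k\to\pi-k$ shows that $\langle g|\zeta\rangle=0$. In contrast $\langle g|h\zeta\rangle\ne0$, because $\sin2k\cos k\sin k\ge0$. Since $a(0)=1$, it follows that

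$$
c_*=\int_0^1|a(r)|^2\,|\langle g|U_r\zeta\rangle|^2\,dr>0. \tag{6}
$$

*Returns.* Put $p=|\psi|^2/2$. On $\mathbb Z$, $|w_t|$ decreases to $|\psi|$. Thus $|w_t|^2\ge p$ in the chain for $t\le m/10$ and large $m$, which we assume from now on. Taking the trace of Eq. (3) for the positive and negative parts of a Hermitian $X$ yields

$$
\kappa\int_0^t|\nu_X(r)|\,dr\le\|X\|_1/p\qquad(t\le m/10). \tag{7}
$$

On $\mathbb Z$ this holds for all $t$. There $\nu_P$ is integrable and Lipschitz, so $\nu_P(r)\to0$ as $r\to\infty$.

### C. Quantum Trajectories

An *unraveling* is a family of random unit vectors $\Psi_t$, adapted to a filtration $\mathcal F_t$, such that

$$
\mathbb E\big[\Psi_t\Psi_t^\dagger\,\big|\,\mathcal F_s\big]=e^{(t-s)\mathcal L}(\Psi_s\Psi_s^\dagger)\qquad\text{for all }s\le t. \tag{8}
$$

This includes jump, homodyne, heterodyne and random-phase schemes. Their parameters may depend arbitrarily on the past record, on $L$, and on the time at which entanglement is to be minimized. The correlation matrix $G_t$ of $\Psi_t$ satisfies $\mathbb E[G_t|\mathcal F_s]=\Lambda_{t-s}G_s$.

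Standard unravelings preserve Slater determinants [6,17]. The next lemma derives this from Eq. (8) alone and identifies the possible random increments.

**Lemma 1.** *In every unraveling, $\Psi_t$ is almost surely a Slater determinant for each $t$. Let $b=(1-P)G_se$ and $f=b/|b|$. Then*

$$
G_{s+\Delta}-\Lambda_\Delta G_s=D+D',
$$

*where $D$ is a difference of two rank-one projectors on $\mathrm{span}(e,f)$, with $D=0$ if $b=0$, and*

$$
\mathbb E\big[\|D\|^2\,\big|\,\mathcal F_s\big]=2\kappa|b|^2\Delta+O(\Delta^{3/2}),\qquad \mathbb E\big[\|D'\|^2\,\big|\,\mathcal F_s\big]=O(\Delta^2).
$$

*The error constants depend only on $L$ and $\kappa$, and $|b|^2\le1/4$.*

*Proof.* Let $\Psi$ be a Slater determinant with projector $G$. Then $|b|^2=G_{00}(1-G_{00})$. If $b=0$, $\Psi$ is an eigenvector of $\hat n$. Otherwise $\mathrm{span}(e,f)$ is $G$-invariant and contains exactly one occupied orbital, and $\hat n$ replaces that orbital by a multiple of $e$. So every unit vector in $\mathrm{span}(\Psi,\hat n\Psi)$ is a Slater determinant that differs from $\Psi$ only in this orbital.

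For a general $\Psi$, let $d(\Psi)$ be its distance to the closed cone of multiples of Slater determinants. Condition on $\Psi_s=\Psi$, and let $\mu$ be the law of $\Psi'=\Psi_{s+\Delta}$. Let $\mathcal U_\omega$ be the unitary evolution over time $\Delta$ with Poisson record $\omega$.

The vector-valued functions $\Psi'\in L^2(\mu)$ and $\mathcal U_\omega\Psi\in L^2(d\omega)$ purify the same density matrix. Hence a partial isometry $\mathcal J$, acting only on the scalar function spaces, maps the second to the first [18].

Put $\tilde{\mathcal U}_\omega=Z^{\#\omega}e^{-iH\Delta}$, where $\#\omega$ counts the flips. It differs from $\mathcal U_\omega$ by $O(\Delta)$, and only when a flip occurs, so the mean square difference is $O(\Delta^3)$. Let $\Phi$ be a point of the cone nearest to $\Psi$, and $\Phi'=e^{-iH\Delta}\Phi$. The function $\mathcal J\tilde{\mathcal U}\Phi$ takes values in $\mathrm{span}(\Phi',\hat n\Phi')$, hence in the cone. Its $L^2$ distance from $\Psi'$ is at most $d(\Psi)+O(\Delta^{3/2})$. Iterating gives $(\mathbb E\,d(\Psi_t)^2)^{1/2}=O(t\Delta^{1/2})$. Letting $\Delta\to0$ proves the first claim.

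Now let $\Pi$ project onto $\mathrm{span}(\Psi_s,\hat n\Psi_s)$. Since $\mathrm{Tr}[(1-\Pi)\mathcal L(\Psi_s\Psi_s^\dagger)]=0$, the mean weight of $\Psi'$ outside this span is $O(\Delta^2)$. Define $G_s+D$ as the correlation matrix of the normalized vector $\Pi\Psi'$, with $D=0$ if that vector vanishes. This gives the form of $D$ and the bound on $D'$. Finally, $\|G_{s+\Delta}\|^2=N$, so by Eq. (2)

$$
\mathbb E\big[\|D+D'\|^2\,\big|\,\mathcal F_s\big]=N-\|\Lambda_\Delta G_s\|^2=2\kappa|b|^2\Delta+O(\Delta^2).\qquad\square
$$

### D. Superoperator Approach

The bond dimension of a matrix product operator at the cut is at least its operator Schmidt rank, the least number of terms in a sum $\sum_iA_i\otimes B_i$ that represents it. We collect three properties of $\rho(t)$.

*Fluctuations.* For Hermitian $O$, the observable $\hat O=\sum O_{xy}c_x^\dagger c_y$ satisfies

$$
\mathrm{Var}_{\rho(t)}\hat O\le\tfrac12\|O\|^2\qquad\text{for all }t. \tag{9}
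$$

To see this, put $O_r=\Lambda_r^\dagger O$. The identity $\mathcal L^\dagger(\hat O^2)-\{\hat O,\mathcal L^\dagger\hat O\}=\kappa(i[\hat n,\hat O])^2$ gives

$$
\mathrm{Var}_{\rho(t)}\hat O=\mathrm{Var}_{\Psi_0}\hat O_t+\kappa\int_0^t\big\langle(i[\hat n,\hat O_r])^2\big\rangle_{\rho(t-r)}dr .
$$

The first term is $\|G_0O_t(1-G_0)\|^2\le\frac12\|O_t\|^2$. The matrix $i[P,O_r]$ has at most two nonzero eigenvalues, and they are opposite. So the integrand is at most $\frac12\|[P,O_r]\|^2$. By the adjoint of Eq. (2), the second term is at most $\frac12(\|O\|^2-\|O_t\|^2)$.

*Half filling.* For even $L$, the half-filled ground state has $G_0=\frac12-\frac12\mathrm{sgn}\,h$. It is fixed by the map $X\mapsto1-\Sigma X^T\Sigma$ with $\Sigma=(-1)^x$, which commutes with $\Lambda_t$. Hence $\mathrm{Tr}\,\rho(t)\hat n=1/2$ at all times.

*Steady state.* In the central geometry, $\rho(t)$ tends to the maximally mixed $N$-particle state. Indeed, $e^{t\mathcal L}$ is a Hilbert-Schmidt contraction, and an eigenoperator whose norm does not decay must commute with $\hat n$ and be an eigenoperator of $[H,\cdot]$. It therefore commutes with the second quantization of every $e_te_t^\dagger$, where $e_t=U_te$. For small $t\ne t'$, two such projectors generate a Lie algebra containing $e_te_{t'}^\dagger$. These $e_t$ span $\mathbb C^L$: the spectrum of $h$ is simple, and no eigenmode vanishes on site $0$ because $\gcd(L/2,L+1)=1$. One-body operators act irreducibly on the $N$-particle space, so the eigenoperator is a multiple of the identity.

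The steady state is thus a mixture of occupation basis states, with operator Schmidt rank at most $L/2+1$.

### E. Entanglement Entropy

The reduced state on $A$ of a Slater determinant is a product of modes whose occupations $\lambda_i$ are the eigenvalues of $QGQ$ [19]. Define

$$
V=\|QGQ^\perp\|^2=\sum_i\lambda_i(1-\lambda_i).
$$

The largest Schmidt weight is $\prod_i\max(\lambda_i,1-\lambda_i)\le e^{-V}$. Consequently the von Neumann entropy $S$ and all Rényi entropies are at least $V$. Any normalized MPS of bond dimension $\chi$ has squared overlap at most $\chi e^{-V}$ with the state. It therefore suffices to bound $V$.

## III. Results

### A. Trajectories

**Theorem 1.** *Fix $\kappa>0$, $\eta\in(0,\frac12]$ and $\epsilon\in(0,1)$. There are $c>0$ and $\tau_0$, depending only on these three numbers, with the following property. Let $\tau=\min(T,m/10)\ge\tau_0$, and suppose that*

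$$
\eta\le\mathrm{Tr}\,\rho(t)\hat n\le1-\eta\qquad\text{for }T-\tau\le t\le T. \tag{10}
$$

*Then every unraveling satisfies $\ \mathbb P(V_T\ge c\tau)\ge1-\epsilon$.*

Condition (10) involves only the master equation. By Sec. II D it holds at all times for the half-filled ground state. In the central geometry it also holds at late times for any initial Slater determinant with $\eta<N/L<1-\eta$. Taking $\epsilon=1/2$ gives the following statement for the setting of Ref. [3].

**Corollary.** *In the central geometry, starting from the half-filled ground state, every unraveling satisfies*

$$
\mathbb E\,S(T)\ge c(\kappa)\min(T,L)
$$

*with $c(\kappa)>0$, whenever $\min(T,L)$ exceeds a constant depending only on $\kappa$.*

Since $S\le\frac L2\ln2$, the order in $L$ is optimal.

The idea of the proof is as follows. The averaged evolution of $G$ loses purity at a finite rate, and the random increments must restore it because $G$ remains a projector. These increments are orthogonal, so their contributions to $V$ add. An increment can restore purity without contributing to $V$ only if $f$ has a very special form, and such an increment itself destroys that form.

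#### Loss of purity

**Lemma 2.** *Let $\bar G=\Lambda_\tau G_{T-\tau}$ and $\mathcal P=\mathrm{Tr}\,\bar G(1-\bar G)$. Under the assumptions of Theorem 1, there is $c_1=c_1(\kappa,\eta,\epsilon)>0$ such that $\mathbb P(\mathcal P\ge c_1\tau)\ge1-\epsilon/2$ for large $\tau$.*

*Proof.* Write $\nu=\nu_{G_{T-\tau}}$, which takes values in $[0,1]$. Equation (3) gives $\bar G\ge K_\tau[\nu]$ and $1-\bar G\ge K_\tau[1-\nu]$. Therefore

$$
\mathcal P\ge\kappa^2\int_0^\tau\!\!\int_0^\tau\nu(r)\,(1-\nu(r'))\,|\langle w_{\tau-r}|w_{\tau-r'}\rangle|^2\,dr\,dr'. \tag{11}
$$

Take $\lfloor\tau/\ell\rfloor$ disjoint blocks of length $\ell\ge1$ in $[0,\tau]$. The mean of $\nu$ over a block is $\mathrm{Tr}\,OG_{T-\tau}$, where $O$ is the block average of $\Lambda_r^\dagger P$. We have $\mathrm{Tr}\,O=1$, and Eq. (7) gives $0\le O\le1/(\kappa p\ell)$. Thus $\|O\|^2\le1/(\kappa p\ell)$.

The variance of the block mean over trajectories is at most $\mathrm{Var}_{\rho(T-\tau)}\hat O$, hence at most $1/(2\kappa p\ell)$ by Eq. (9). Its expectation lies in $[\eta,1-\eta]$. Choose $\ell$ so large that each block mean lies outside $[\eta/2,1-\eta/2]$ with probability at most $\epsilon/4$. By Markov's inequality, with probability at least $1-\epsilon/2$, at least half of the block means lie inside this interval.

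Since $|\nu'|\le4$, each such block contains an interval of length $\ell_0=\min\{\eta/16,\,p/(4+\kappa)\}$ on which $\eta/4\le\nu\le1-\eta/4$. Since $|\dot w|\le2+\kappa/2$, the overlap in Eq. (11) has modulus at least $p/2$ when $r,r'$ lie in this interval. The block therefore contributes at least $(\kappa\eta p\ell_0/8)^2$. $\square$

#### Increments that do not entangle

**Lemma 3.** *Let $C_*=2/c_*$. For every $\theta>0$ there are $\delta>0$ and $t_1\ge1$, depending only on $\kappa$ and $\theta$, with the following property. Let $f\perp e$ be a unit vector, $D\neq0$ a traceless Hermitian operator on $\mathrm{span}(e,f)$, and $t_1\le t\le m/10$. If $\|Q\Lambda_t(D)Q^\perp\|\le\delta\|D\|$, then*

$$
|\langle g|f\rangle|^2\le\theta, \tag{12}
$$

$$
\|\Lambda_tD\|^2\le C_*\int_0^1|\langle g|\Lambda_r(D)e\rangle|^2dr+\theta\|D\|^2. \tag{13}
$$

*Proof.* By rescaling $D$ and choosing the phase of $f$, we may write

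$$
D=\alpha(ef^\dagger+fe^\dagger)+\beta(ff^\dagger-ee^\dagger),\qquad\alpha\ge0,\quad\alpha^2+\beta^2=1.
$$

If the lemma fails, there is a sequence of chains, vectors and operators with $t\to\infty$ and $Q\Lambda_t(D)Q^\perp\to0$, each violating (12) or (13). We suppress the sequence index and pass to subsequences freely. Vectors are extended by zero to $\mathbb Z$, and in this proof $U$ is the propagator on $\mathbb Z$. The functions $\nu_D$ are uniformly bounded and Lipschitz, so they converge locally uniformly to some $\nu_\infty$. This limit is integrable by Eq. (7).

*Step 1: $\nu_\infty=0$.* We claim that $U_{-t}QK_t[\nu_D]Q^\perp U_t$ converges weakly to

$$
\mathcal T=\kappa\int_0^\infty\nu_\infty(r)\,|U_{-r}\psi_A\rangle\langle U_{-r}\psi_B|\,dr .
$$

Up to the light-cone error, $U_{-t}w_{t-r}=U_{-r}\psi^{t-r}$, where $\psi^s=U_{-s}w_s$ is computed on $\mathbb Z$. On any bounded range of $r$, the claim follows from Eq. (5) and the strong convergence of $U_{-t}QU_t$. The vectors $\psi^s$ form a relatively compact set, and $U_{-r}\to0$ weakly. Hence matrix elements of $U_{-t}Qw_{t-r}w_{t-r}^\dagger Q^\perp U_t$ between fixed vectors are uniformly small for large $r$. By Eq. (7), so is the contribution of large $r$ to the integral. This proves the claim.

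By Eq. (3) and the assumption, $\mathcal T$ is also the weak limit of $-U_{-t}QW_tDW_t^\dagger Q^\perp U_t$. These operators have rank at most two, so $\mathcal T$ does too. Thus $\mathcal Tu=0$ for some nonzero $u$ with momenta in $(0,\pi)$.

Put $y(r)=\langle U_{-r}\psi_B|u\rangle$. In momentum space, $\mathcal Tu=0$ reads

$$
\int_0^\infty\nu_\infty(r)\,y(r)\,e^{iEr}dr=0\qquad(-2<E<2).
$$

The left side is analytic for $\mathrm{Im}\,E>0$ and continuous up to the real axis. It therefore vanishes identically, and $\nu_\infty y=0$. The function $y$ is entire. It is not identically zero, because $E_k$ is injective and $\hat\psi>0$ on $(0,\pi)$. Hence $\nu_\infty=0$. In particular $\beta=-\nu_D(0)\to0$ and $\alpha\to1$.

*Step 2: $\|K_t[\nu_D]\|\to0$.* Since $0\le\Lambda_r^\dagger P\le1$, the Cauchy-Schwarz inequality gives $|\nu_D(r)|\le2\nu_P(r)^{1/2}+|\beta|$. By the light cone and the decay of $\nu_P$ on $\mathbb Z$, this is uniformly small for large $r\le t$. Together with Step 1, $\sup_{r\le t}|\nu_D(r)|\to0$.

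As $K_t[1]\le1$, we get $\|K_t[\nu_D]\|_\infty\to0$. The trace norm is bounded by Eq. (7), so the Hilbert-Schmidt norm tends to zero. With $w=w_t$ and $\phi=W_tf$,

$$
\Lambda_tD=w\phi^\dagger+\phi w^\dagger+o(1). \tag{14}
$$

*Step 3: the form of $\phi$.* Subscripts $A,B$ on $w$ and $\phi$ denote their restrictions. We have $w_A=U_t\psi_A+o(1)$ and $w_B=U_t\psi_B+o(1)$, and by Eq. (14),

$$
w_A\phi_B^\dagger+\phi_Aw_B^\dagger\to0 .
$$

Let $\lambda+i\lambda'$ be the limit of $\langle w_B|\phi_B\rangle/|w_B|^2$. Applying the last operator to $w_B$ gives $\phi_A=-(\lambda-i\lambda')w_A+o(1)$. Substituting back gives $\phi_B=(\lambda+i\lambda')w_B+o(1)$. Hence

$$
\phi=U_t(\lambda\zeta+i\lambda'\psi)+o(1),\qquad\Lambda_tD=2\lambda(w_Bw_B^\dagger-w_Aw_A^\dagger)+o(1).
$$

In particular $\|\Lambda_tD\|^2\to2\lambda^2|\psi|^4\le2\lambda^2$.

*Step 4: the odd part of $f$.* Let $y$ be a fixed odd vector of finite support. Then $W_ty=U_ty+o(1)$. Since $W_t$ is a contraction that asymptotically preserves $|y|$, we also have $W_t^\dagger W_ty\to y$. As $\psi$ is even,

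$$
\langle y|f\rangle=\langle W_ty|\phi\rangle+o(1)\to\lambda\langle y|\zeta\rangle .
$$

By density, $\langle y|f\rangle\to\lambda\langle y|\zeta\rangle$ for every odd $y\in\ell^2(\mathbb Z)$. Taking $y=g$ gives $\langle g|f\rangle\to0$.

For $r\le1$ we have $\langle g|w_r\rangle\to0$ uniformly. Equation (3) then yields

$$
\langle g|\Lambda_r(D)e\rangle=\langle U_{-r}g|f\rangle\,\overline{a(r)}+o(1)\to\lambda\langle g|U_r\zeta\rangle\,\overline{a(r)} .
$$

By dominated convergence and Eq. (6), the integral in (13) tends to $\lambda^2c_*$. So (12) and (13) both hold eventually, a contradiction. $\square$

#### Entropy dynamics

*Proof of Theorem 1.* Measure time from $T-\tau$, and divide $[0,\tau]$ by grid points $s_j=j\Delta$. Put $t_j=\tau-s_{j+1}$ and $M_j=G_{s_{j+1}}-\Lambda_\Delta G_{s_j}$. Let $b_j,f_j,D_j$ be given by Lemma 1.

Write $\mathbb E_j$ for the expectation conditional on $\mathcal F_{s_j}$, and $[\![X_j]\!]=\sum_j\mathbb E_jX_j$. In this proof $o(1)$ refers to $\Delta\to0$ at fixed $L$. By Lemma 1, replacing $M_j$ by $D_j$ in the quadratic sums below costs $o(1)$. For small $\Delta$, we also have $[\![\|D_j\|^2]\!]\le\kappa\tau$.

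A martingale $Y_j$ with values in a Hilbert space and increments $y_j$ satisfies

$$
\|Y_{\rm end}\|^2-\|Y_{\rm start}\|^2=[\![\|y_j\|^2]\!]+R,\qquad
R=\sum_j\big(2\,\mathrm{Re}\langle Y_j,y_j\rangle+\|y_j\|^2-\mathbb E_j\|y_j\|^2\big). \tag{15}
$$

The remainder $R$ is a sum of martingale differences. In each application below, $\|G\|_\infty\le1$ and the contractivity of $\Lambda$ give $|\langle Y_j,y_j\rangle|\le C\|M_j\|_1$ and $\|y_j\|\le C\|M_j\|$. Since $\|D_j\|_1\le2$, Lemma 1 shows that, for small $\Delta$, $\mathbb ER^2$ is at most $C(\kappa)$ times the length of the time interval.

First apply Eq. (15) to $Y_j=\Lambda_{\tau-s_j}G_{s_j}$ and to its block $QY_jQ^\perp$. Using $\|G_\tau\|^2=N=\mathrm{Tr}\,\bar G$, we obtain

$$
\mathcal P=[\![\|\Lambda_{t_j}D_j\|^2]\!]+R_1+o(1), \tag{16}
$$

$$
V_T\ge[\![\|Q\Lambda_{t_j}(D_j)Q^\perp\|^2]\!]+R_2-o(1). \tag{17}
$$

Next define

$$
\mathcal Z=\sum_j\int_{s_j}^{s_{j+1}}|\langle g|\Lambda_{s-s_j}(G_{s_j})e\rangle|^2ds .
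$$

We estimate $\mathcal Z$ in two ways. Because $\langle g|G_{s_j}e\rangle=|b_j|\langle g|f_j\rangle$ and $f_j$ is $\mathcal F_{s_j}$-measurable, Lemma 1 gives

$$
2\kappa\mathcal Z=[\![\|D_j\|^2|\langle g|f_j\rangle|^2]\!]+o(1). \tag{18}
$$

For the second estimate, fix $s$ and apply Eq. (15) to the scalar martingale $\langle g|\Lambda_{s-s_j}(G_{s_j})e\rangle$, over the steps with $s-1\le s_{j+1}\le s$. Drop the initial term and integrate over $s$. This gives

$$
\mathcal Z\ge\Big[\!\!\Big[\mathbf 1_{t_j\ge1}\int_0^1|\langle g|\Lambda_r(D_j)e\rangle|^2dr\Big]\!\!\Big]+R_3-o(1). \tag{19}
$$

Here $R_3=\int_0^\tau R(s)\,ds$. The $R(s)$ have bounded second moments and are uncorrelated at separations larger than two. Thus $\mathbb ER_i^2\le C(\kappa)\tau$ for $i=1,2,3$.

Fix $\theta>0$, with $\delta$ and $t_1$ from Lemma 3. Call a step *regular* if $t_j\ge t_1$ and $\|Q\Lambda_{t_j}(D_j)Q^\perp\|\le\delta\|D_j\|$. Take $\Delta$ so small that all $o(1)$ errors are below one. By Eq. (17), the irregular steps have total weight

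$$
\mathcal B=[\![\|D_j\|^2\mathbf 1_{\rm irregular}]\!]\le\delta^{-2}(V_T+|R_2|+1)+\kappa t_1 .
$$

Inserting (12) into Eq. (18), and using $|g|^2=2$, gives

$$
2\kappa\mathcal Z\le\theta\kappa\tau+2\mathcal B+1 .
$$

Inserting (13) into Eq. (16), and using Eq. (19), gives

$$
\mathcal P\le C_*(\mathcal Z+|R_3|+1)+\theta\kappa\tau+\mathcal B+|R_1|+1 .
$$

Together these imply

$$
\mathcal P\le(\kappa+C_*/2)\,\theta\tau+C(\kappa,\theta)\big(V_T+|R_1|+|R_2|+|R_3|+1\big).
$$

Choose $\theta$ so that the first term equals $c_1\tau/2$. By Lemma 2, $\mathcal P\ge c_1\tau$ except with probability $\epsilon/2$. By Chebyshev's inequality, the remainders are at most $C(\kappa)\sqrt{\tau/\epsilon}$ except with probability $\epsilon/2$. For large $\tau$, the theorem follows. $\square$

### B. Superoperators

We now turn to the transient barrier observed in Ref. [3].

**Theorem 2.** *Start from the half-filled ground state in the central geometry. For every $\kappa>0$ there are $c>0$ and $t_0$, independent of $L$, such that the following holds for $t_0\le t\le m/20$. Every operator $\sigma$ with $\|\sigma-\rho(t)\|_1\le1/2$ has operator Schmidt rank at least $e^{ct}$.*

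The approximation $\sigma$ need not be positive, so truncated superoperator simulations are covered. We first show that $\rho(t)$ has extensive coherences across the cut. As for localized losses [7], they arise because only the even scattering channel is damped. We then use a quadratic observable to detect them. Such observables also bound the fermionic entanglement of formation [20].

#### Coherences across the cut

Let $X_0=G_0-\frac12$, $X=\Lambda_tX_0$ and $\bar V=\|QXQ^\perp\|^2$. We show that $\bar V\ge c't$ for some $c'=c'(\kappa)>0$.

Since $\nu_{X_0}=0$ at half filling, Eq. (3) gives $X=W_tX_0W_t^\dagger$. Put $\ell=\lceil10t\rceil$, and let $u_x^\pm=(|x\rangle\pm|{-x}\rangle)/\sqrt2$ for $1\le x\le\ell$.

For the even vectors we use $X^2\le\frac14W_tW_t^\dagger=\frac14(1-K_t[1])$. Up to exponentially small errors, each $w_r$ with $r\le t$ lies in the span of $e$ and the $u_x^+$. Hence

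$$
\sum_{x=1}^\ell|Xu_x^+|^2\le\tfrac14(\ell+1-\kappa pt)+o(1).
$$

For the odd vectors, fix a small $\theta>0$. Choose a polynomial $q$ whose mean square deviation from $-\frac12\mathrm{sgn}$, over the spectrum of $h$, is at most $\theta^2$ for all large $L$. The eigenmodes have squared amplitudes at most $2/(L+1)$, so $|(X_0-q(h))u_x^-|\le2\theta$.

For large $t_0$, the vector $y=q(h)u_x^-$ is odd and supported in $[-m,m]$. Equation (4) gives $\langle y|W_tU_{-t}y\rangle=|y|^2+o(1)$. Since $X_0$ commutes with $U_t$, it also gives

$$
|Xu_x^-|\ge|W_tU_{-t}y|-2\theta-o(1)\ge\tfrac12-4\theta-o(1).
$$

For $\theta$ small enough and $t_0$ large, we conclude that

$$
\sum_{x=1}^\ell\big(|Xu_x^-|^2-|Xu_x^+|^2\big)\ge\kappa pt/8 .
$$

Each summand equals $-2\,\mathrm{Re}\langle x|X^2|{-x}\rangle$. Inserting $Q+Q^\perp$ and using $\|X\|_\infty\le\frac12$ bounds it by $\big|QX|x\rangle\big|+\big|Q^\perp X|{-x}\rangle\big|$. So the sum is at most $2\sqrt{\ell\bar V}$, which proves $\bar V\ge c't$.

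#### Bond dimension

*Proof of Theorem 2.* Let $O=QXQ^\perp+Q^\perp XQ$. In $\rho(t)$, the observable $\hat O$ has mean $2\bar V$, and its variance is at most $\bar V$ by Eq. (9). The spectral projector $\Pi$ onto $\hat O\ge\bar V$ therefore satisfies

$$
\mathrm{Tr}\,\rho(t)\Pi\ge1-1/\bar V. \tag{20}
$$

We show that $\Pi$ is exponentially small on product vectors. A singular value decomposition gives

$$
\hat O=\sum_l\lambda_l\,i\gamma_l\gamma_l',\qquad\lambda_l\ge0,\quad\sum_l\lambda_l^2=\bar V/2,
$$

with distinct Majorana modes $\gamma_l$ in $A$ and $\gamma_l'$ in $B$. For an index set $I$, let $\gamma_I$ be the ordered product and $z^I=\prod_{l\in I}z_l$. In a product of two states of definite parity,

$$
\Big\langle\prod_l(1+z_l\,i\gamma_l\gamma_l')\Big\rangle=\sum_{|I|\ \rm even}z^I\langle\gamma_I\rangle\langle\gamma_I'\rangle. \tag{21}
$$

We use a two-copy argument of Leone and Bittel [21], here with mode-dependent weights. Apply Eq. (21) to two copies of the same state, with $z_l\ge0$ replaced by $iz_l$. The product becomes a unitary times $\prod_l(1+z_l^2)^{1/2}$. Since $i^{|I|}\langle\gamma_I\rangle^2=|\langle\gamma_I\rangle|^2$ for even $|I|$, we get

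$$
\sum_{|I|\ \rm even}z^I|\langle\gamma_I\rangle|^2\le\prod_l(1+z_l^2)^{1/2}.
$$

Now take $z_l=\tanh\lambda_l$ and apply the Cauchy-Schwarz inequality to Eq. (21). This gives

$$
\langle e^{\hat O}\rangle\le\prod_l(\cosh2\lambda_l)^{1/2}\le e^{\bar V/2},
$$

so $\langle\Pi\rangle\le e^{-\bar V/2}$. A general product vector is a sum of four orthogonal products of definite parity, so it satisfies $\langle\Pi\rangle\le4e^{-\bar V/2}$. By singular value decomposition, any operators $A_i,B_i$ on the two halves then obey

$$
|\mathrm{Tr}\,(A_i\otimes B_i)\Pi|\le4e^{-\bar V/2}\|A_i\|_1\|B_i\|_1 .
$$

Let $\sigma$ have operator Schmidt rank $\chi$. By Auerbach's lemma, the $\chi$-dimensional span of its $A$-factors has a basis with $\|A_i\|_1=1$ and dual functionals of norm one. By the Hahn-Banach theorem, these functionals are represented by operators $\tilde A_i$ with $\|\tilde A_i\|_\infty=1$. Thus

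$$
\sigma=\sum_{i=1}^\chi A_i\otimes B_i,\qquad B_i=\mathrm{Tr}_A[(\tilde A_i\otimes1)\sigma],\qquad\|B_i\|_1\le\|\sigma\|_1\le\tfrac32 .
$$

It follows that $|\mathrm{Tr}\,\sigma\Pi|\le6\chi e^{-\bar V/2}$. For $\bar V\ge4$, Eq. (20) gives $|\mathrm{Tr}\,\sigma\Pi|\ge1/4$. Hence $\chi\ge e^{\bar V/2}/24$, and the bound $\bar V\ge c't$ completes the proof. $\square$

## IV. Comparison

Consider the setting of Ref. [3]: central dephasing, starting from the half-filled ground state.

During the ballistic transient, $t_0\le t\le m/20$, both methods need a bond dimension exponential in $t$. By the end of this interval it is exponential in $L$. The advantage of trajectories on small chains reported in Ref. [3] therefore cannot become a polynomial scaling, whichever continuous-time unraveling is used.

At late times the methods differ. The density matrix converges to a separable state of operator Schmidt rank at most $L/2+1$. Typical trajectories of every unraveling still require a bond dimension $e^{\Omega(L)}$. The gap between the smallest entropy that trajectories can achieve and the entanglement of formation is thus extensive. This is a many-body instance of the restriction on realizable ensembles identified in Ref. [13].

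The result also limits what better optimization can achieve. The algorithms of Refs. [9,11,12] optimize one step at a time, but Theorem 1 applies equally to a strategy optimized over the whole history for a single final time. Such a strategy may lower the entropy density, but it cannot make it vanish.

Finally, Ref. [6] reports very long saturation times for the entropy. Theorem 1 does not determine them, but it shows that in the open chain the entropy is already extensive at times of order $L$.

## V. Conclusion

A single dephasing site forces a volume law on every continuous-time unraveling of the hard-core chain, at any positive rate. It also creates an exponential barrier for trace-norm approximations of the density matrix.

The constant in Theorem 1 comes from a compactness argument and is not explicit, so we do not recover the entropy density of about $0.2$ fitted in Ref. [3]. Theorem 2 bounds the bond dimension rather than the Hilbert-Schmidt operator entropy plotted there. Schemes that decompose the evolution only over long time intervals do not satisfy Eq. (8) and are not covered. The bounds concern matrix product representations, and the same trajectories can be stored efficiently as Slater determinants. Extending the result to soft-core bosons, where this structure is absent, remains open.

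## References

[1] F. Verstraete, J. J. García-Ripoll, and J. I. Cirac, Phys. Rev. Lett. **93**, 207204 (2004); M. Zwolak and G. Vidal, Phys. Rev. Lett. **93**, 207205 (2004).

[2] J. Dalibard, Y. Castin, and K. Mølmer, Phys. Rev. Lett. **68**, 580 (1992); A. J. Daley, Adv. Phys. **63**, 77 (2014).

[3] L. Bonnes and A. M. Läuchli, arXiv:1411.4831.

[4] G. Preisser, D. Wellnitz, T. Botzung, and J. Schachenmayer, Phys. Rev. A **108**, 012616 (2023).

[5] A. P. Chaudhari, S. P. Kelly, R. J. Valencia-Tortora, and J. Marino, arXiv:2103.16172.

[6] G. Di Fresco, Y. Le Gal, D. Valenti, M. Schirò, and A. Carollo, arXiv:2411.13667.

[7] V. Alba, arXiv:2104.10921; F. Caceffo and V. Alba, arXiv:2209.14164.

[8] A. Delmonte and M. Schirò, arXiv:2605.22555.

[9] T. Vovk and H. Pichler, Phys. Rev. Lett. **128**, 243601 (2022); arXiv:2404.12167.

[10] Z. Chen, Y. Bao, and S. Choi, arXiv:2306.17161.

[11] R. Daraban, F. Salas-Ramírez, and J. Schachenmayer, arXiv:2410.11690.

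[12] S. Cichy, P. K. Faehrmann, L. Bittel, J. Eisert, and H. Pashayan, arXiv:2508.05745.

[13] H. M. Wiseman and J. A. Vaccaro, Phys. Rev. Lett. **87**, 240402 (2001).

[14] E. Mascarenhas, D. Cavalcanti, V. Vedral, and M. França Santos, arXiv:1006.1233.

[15] P. E. Dolgirev, J. Marino, D. Sels, and E. Demler, arXiv:2004.07797.

[16] G. Gripenberg, S.-O. Londen, and O. Staffans, *Volterra Integral and Functional Equations* (Cambridge University Press, 1990), Ch. 2.

[17] X. Cao, A. Tilloy, and A. De Luca, arXiv:1804.04638.

[18] L. P. Hughston, R. Jozsa, and W. K. Wootters, Phys. Lett. A **183**, 14 (1993).

[19] I. Peschel, J. Phys. A **36**, L205 (2003).

[20] G. Adesso, arXiv:2611.37222.

[21] L. Leone and L. Bittel, arXiv:2607.29670.
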